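# Two-photon couplings of Dirac neutrinos: bounds from the neutrino mass and from $N_{\rm eff}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We have studied the dimension-7 $\nu\bar\nu\gamma\gamma$ couplings $\alpha_1^2$ and $\alpha_2^2$ of Dirac neutrinos, normalized to $\Lambda=1$ GeV, using existing data. Their electroweak completions generate a neutrino mass at two loops and at one loop respectively, which we calculate at leading logarithmic order. Barring cancellations, we find $\alpha_1^2\lesssim2\times10^{-28}$ and $\alpha_2^2\lesssim7\times10^{-33}$ for any flavor structure and new physics at 10 TeV. With no assumption about cancellations, the 95% confidence level limit on $\Delta N_{\rm eff}$ gives $\alpha_1^2+\alpha_2^2\lesssim1.5\times10^{-29}$ for flavor-universal couplings, provided that the radiation era began above 500 GeV. These indirect bounds lie more than nine orders of magnitude below the reach of $\gamma p$ collisions at the LHC, and three to seven orders below the best projection for a future collider.

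## I. INTRODUCTION

Neutrinos are neutral, but they can interact with light through quantum effects. In the standard model (SM) with neutrino masses these interactions are far too weak to be seen [1]. An observable coupling of two neutrinos to two photons would therefore signal new physics, and it is important to know how large this coupling can be.

Since the $\nu\bar\nu\gamma\gamma$ vertex grows rapidly with energy, the question has mostly been addressed at colliders. Şahin showed that the reaction $pp\to p\gamma p\to p\nu\bar\nu qX$ at the LHC could improve the LEP limit on the squared coupling by about nine orders of magnitude [2]. Still better sensitivities have been projected for the FCC-hh [3], a muon collider [4] and the $\gamma\gamma$ mode of CLIC [5].

For Dirac neutrinos the vertex joins a left-handed neutrino to a right-handed one. This has two consequences. First, closing the gauge boson lines turns the vertex into a neutrino mass, which is tightly limited [6,7]. Second, the vertex produces right-handed neutrinos in the early universe. Three such species that were once in equilibrium contribute at least 0.14 to the effective neutrino number $N_{\rm eff}$. This now exceeds the 95% confidence level (C.L.) limit $\Delta N_{\rm eff}<0.107$ [8].

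In this paper we calculate both effects analytically. The two resulting bounds rest on different assumptions. The mass bound holds for every flavor structure but assumes the absence of cancellations. The cosmological bound allows cancellations, but it needs a hot early universe and a coupling to all three right-handed neutrinos.

Both methods have precedents. We follow the reasoning by which Refs. [9] bounded neutrino magnetic moments with the neutrino mass. Bansal et al. [10] stressed that no flavor symmetry separates the two-photon operators from the mass term, and estimated their size by dimensional analysis. The one-loop mixing that we use for the $FF$ operator has a known analogue for dark matter [11]. Limits on right-handed neutrinos from the radiation density are also long established [12], and have been worked out for renormalizable couplings and for operators up to dimension six [13]. To our knowledge, the two-loop mass generated by the $F\tilde F$ operator and the bounds of Sec. III are new.

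## II. EFFECTIVE LAGRANGIAN, INDUCED MASS AND CROSS SECTIONS

The interaction studied in Refs. [2–5] is [14,15]

$$
{\cal L}=\frac{1}{4\Lambda^3}\bar\nu_i\left(\alpha^{ij}_{R1}P_R+\alpha^{ij}_{L1}P_L\right)\nu_j\tilde F_{\mu\nu}F^{\mu\nu}
+\frac{1}{4\Lambda^3}\bar\nu_i\left(\alpha^{ij}_{R2}P_R+\alpha^{ij}_{L2}P_L\right)\nu_jF_{\mu\nu}F^{\mu\nu},\tag{1}
$$

where $\tilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}F^{\rho\sigma}$. Hermiticity requires $\alpha_{Lk}=\alpha_{Rk}^\dagger$. We introduce the flavor matrices $\tilde C_\gamma=\alpha_{R1}/\Lambda^3$ and $C_\gamma=\alpha_{R2}/\Lambda^3$, and the norm $\|C\|^2={\rm tr}\,C^\dagger C$. Limits are conventionally quoted on $\alpha_k^2=\sum_{i,j}(|\alpha^{ij}_{Rk}|^2+|\alpha^{ij}_{Lk}|^2)$ at $\Lambda=1$ GeV, so that

$$
\alpha_1^2=2\|\tilde C_\gamma\|^2\,{\rm GeV}^6,\qquad \alpha_2^2=2\|C_\gamma\|^2\,{\rm GeV}^6.\tag{2}
$$

Here $\Lambda$ is only a normalization. We denote the physical mass scale of the new particles by $M$ and assume that it lies well above the weak scale. The light mediators of Ref. [10] are outside our scope.

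LEP data on $Z\to\nu\bar\nu\gamma\gamma$ give $\alpha_1^2+\alpha_2^2\le2.85\times10^{-9}$ [15]. Scattering of muon neutrinos improves this by about two orders of magnitude [16], and has recently been reanalyzed [10,17]. The best projected sensitivities are:

- $9.17\times10^{-19}$ for $\gamma p$ collisions at the LHC [2];
- $7.8\times10^{-20}$ for the FCC-hh [3];
- $3.1\times10^{-24}$ for a 10 TeV muon collider, at $5\sigma$ and without systematic errors [4];
- about $3\times10^{-25}$ for CLIC [5], corresponding to the gain of up to $10^{16}$ over LEP quoted in Ref. [4].

The last is the smallest that we know of.

The lagrangian (1) is not invariant under $SU(2)_L\times U(1)_Y$. It first arises from operators of dimension eight [10,18],

$$
{\cal L}_8=\frac{\sqrt2}{4v}\,\bar\ell\left[C_BB_{\mu\nu}B^{\mu\nu}+C_WW^I_{\mu\nu}W^{I\mu\nu}+C_{WB}\,\tau^IW^I_{\mu\nu}B^{\mu\nu}\right]\tilde H\nu_R+(\text{dual terms})+{\rm h.c.}\tag{3}
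$$

Here $\ell$ is the lepton doublet, $\langle\tilde H\rangle=v\chi/\sqrt2$ with $\chi=(1,0)^T$, and $v=246.2$ GeV. In the dual terms one field strength is replaced by its dual and $C_r$ by $\tilde C_r$ $(r=B,W,WB)$. The six coefficients are arbitrary complex $3\times3$ matrices.

We write $s=\sin\theta_W$ and $c=\cos\theta_W$. Substituting $W^3=cZ+sA$ and $B=cA-sZ$ gives

$$
C_\gamma=c^2C_B+s^2C_W+sc\,C_{WB},\qquad C_Z=s^2C_B+c^2C_W-sc\,C_{WB},\tag{4}
$$

where $C_Z$ multiplies $\frac14\bar\nu_L\nu_RZ_{\mu\nu}Z^{\mu\nu}$. The same relations hold for the dual couplings.

We first calculate the mass term $-\bar\nu_L\,\delta m\,\nu_R$ induced by Eq. (3). We neglect the lepton Yukawa couplings, use dimensional regularization with renormalization scale $M$, and keep the highest power of

$$
L=\ln(M^2/m_Z^2).
$$

This part of $\delta m$ comes from momenta between $m_Z$ and $M$, so it does not depend on the details of the heavy sector.

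At one loop the only graph is the one in which the two gauge legs of the effective vertex are joined. For a real vector field of mass $m$,

$$
\langle V_{\mu\nu}V^{\mu\nu}\rangle=2(d-1)\int\frac{d^dk_E}{(2\pi)^d}\frac{k_E^2}{k_E^2+m^2}\;\to\;\frac{6m^4L}{16\pi^2}.
$$

Summing over $Z$, $W^1$ and $W^2$, with $m_W=c\,m_Z$, we obtain

$$
\delta m=-N_2\left[s^2C_B+(c^2+2c^4)C_W-sc\,C_{WB}\right],\qquad N_2=\frac{3m_Z^4L}{32\pi^2}.\tag{5}
$$

For the dual couplings this graph is proportional to $\epsilon^{\mu\nu\rho\sigma}k_\mu k_\rho=0$. A bound on $\alpha_1^2$ therefore requires two loops. We now show that only one two-loop topology contributes.

At zero external momentum the loop integrations produce only metric tensors. The $\epsilon$ tensor must then be saturated either by a closed fermion loop or by at least four $\gamma$ matrices on the open lepton line. The gauge singlet $\nu_R$ enters directly at the effective vertex. If the left-handed line has $j$ gauge vertices, it also has $j$ propagators, and so carries $2j$ $\gamma$ matrices.

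Remove the two external legs and give each vertex a weight equal to its number of line ends minus two. The weights of a two-loop graph add up to 2. Higgs tadpoles can be left aside, since they only shift $v$ in the vanishing one-loop graph. There are two cases.

(i) A closed fermion loop has at least two vertices of weight 1. It can thus only be a vacuum polarization insertion in the one-loop graph, and the result is again proportional to $\epsilon^{\mu\nu\rho\sigma}k_\mu k_\rho$.

(ii) For $j\ge2$ the effective vertex has weight at least 1, and $j-1$ of the lepton vertices have weight 1. Hence $j=2$, the effective vertex has exactly two internal boson legs, and there is no other vertex. These two gauge legs give zero if joined to each other, so both must end on the lepton line.

The surviving graph is independent of the gauge parameters, because the field strengths remove the longitudinal parts of both propagators. It is evaluated in the Appendix, with the result

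$$
\delta m=-iN_1\left[5s^2\tilde C_B+5(c^2+2c^6)\tilde C_W-sc\,(7-4c^4)\tilde C_{WB}\right],\qquad N_1=\frac{m_Z^6L^2}{4v^2(16\pi^2)^2}.\tag{6}
$$

None of the six coefficients in Eqs. (5) and (6) vanishes. Every operator in Eq. (3) therefore generates a neutrino mass.

We next calculate the annihilation cross sections of $\nu_R$. It is convenient to use ${\cal W}=2\hat s\sigma=\sum\int d\Phi\,|{\cal M}|^2$, summed over the states of all particles other than $\nu_R$. This is a matrix in the flavor space of $\nu_R$. We define

$$
Q_r=C_r^\dagger C_r+\tilde C_r^\dagger\tilde C_r\qquad(r=\gamma,B,W,WB).
$$

In the broken phase we consider $\nu_R\bar\nu_L\to\gamma\gamma$. The photons have equal helicities, and up to phases the two amplitudes are $\frac12(C_\gamma\pm i\tilde C_\gamma)\hat s^{3/2}$. The cross terms cancel in the sum, leaving $\sum|{\cal M}|^2=\frac12Q_\gamma\hat s^3$. The phase space of two identical photons is $1/16\pi$, so

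$$
{\cal W}=\frac{\hat s^3}{32\pi}\,Q_\gamma.\tag{7}
$$

In the symmetric phase the corresponding reaction is $\nu_R\bar\ell\to HVV'$. For $VV'=BB$, the normalization of Eq. (3) and the sum over the doublet give $\sum|{\cal M}|^2=2Q_B\hat s\,m_{VV'}^4/v^2$. The three-body phase space is $\hat s/256\pi^3$, the average of $m_{VV'}^4$ over it is $\hat s^2/6$, and identical bosons give a factor $\frac12$.

Relative to $BB$, the $WW$ state has an isospin factor 3. The $WB$ state has an isospin factor 3, half the amplitude and no identical-particle factor, which together give $\frac32$. Hence

$$
{\cal W}=\frac{\hat s^4}{1536\pi^3v^2}\left(Q_B+3Q_W+\tfrac32Q_{WB}\right)\ \ge\ \frac{\hat s^4}{1536\pi^3v^2}\,\frac{Q_\gamma}{R},\tag{8}
$$

where $R=c^4+\frac13s^4+\frac23s^2c^2$. The last step is the Cauchy–Schwarz inequality applied to Eq. (4), acting on an arbitrary flavor vector. No choice of the six matrices can suppress this cross section at fixed two-photon coupling.

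## III. SENSITIVITY TO ANOMALOUS COUPLINGS

We use $m_Z=91.19$ GeV and $s^2=0.23$. Then $N_1=95.1\,L^2\ {\rm GeV}^4$, $N_2=6.57\times10^5\,L\ {\rm GeV}^4$ and $R=0.729$.

For the mass bound we need an upper limit $\bar m^2$ on $\|m_\nu\|^2=\sum_im_i^2$. The largest squared mass splitting is below $\delta=2.6\times10^{-3}\ {\rm eV}^2$ [19]. The KATRIN limit $m_\beta<0.45$ eV (90% C.L.) [6] and the Planck limit $\sum m_i<0.12$ eV (95% C.L.) [7] give, respectively,

$$
\sum_im_i^2\le3m_\beta^2+2\delta<0.613\ {\rm eV}^2,\qquad
\sum_im_i^2\le\tfrac13\Big(\sum_im_i\Big)^2+\tfrac23\delta<6.6\times10^{-3}\ {\rm eV}^2.\tag{9}
$$

In the second inequality we used $(m_i-m_j)^2\le|m_i^2-m_j^2|$.

The physical mass matrix is the sum of Eqs. (5) and (6) and of contributions from other operators, including the Yukawa term at the scale $M$. Suppose that each of the six terms in Eqs. (5) and (6) has norm at most $\Delta\,\bar m$. The choice $\Delta=1$ is the usual naturalness condition [9], while $\Delta\gg1$ allows a cancellation to one part in $\Delta$. All six operators may be present at once. Equation (4) and the triangle inequality give

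$$
\|\tilde C_\gamma\|\le\left[\frac{c^2}{5s^2}+\frac{s^2}{5(c^2+2c^6)}+\frac{1}{7-4c^4}\right]\frac{\Delta\,\bar m}{N_1}=0.913\,\frac{\Delta\,\bar m}{N_1},\tag{10}
$$

$$
\|C_\gamma\|\le\left[\frac{c^2}{s^2}+\frac{s^2}{c^2+2c^4}+1\right]\frac{\Delta\,\bar m}{N_2}=4.47\,\frac{\Delta\,\bar m}{N_2}.\tag{11}
$$

The resulting limits on $\alpha_1^2$ and $\alpha_2^2$ are shown in Table I.

**TABLE I.** Upper bounds from the neutrino mass for arbitrary flavor structure, with $\Lambda=1$ GeV and $\Delta=1$. All entries scale as $\Delta^2$.

| Input | Coupling | $M=1$ TeV | $M=3$ TeV | $M=10$ TeV |
|---|---|---|---|---|
| KATRIN | $\alpha_1^2$ | $2.1\times10^{-25}$ | $4.7\times10^{-26}$ | $1.5\times10^{-26}$ |
| KATRIN | $\alpha_2^2$ | $2.5\times10^{-30}$ | $1.2\times10^{-30}$ | $6.4\times10^{-31}$ |
| Planck | $\alpha_1^2$ | $2.3\times10^{-27}$ | $5.1\times10^{-28}$ | $1.6\times10^{-28}$ |
| Planck | $\alpha_2^2$ | $2.7\times10^{-32}$ | $1.2\times10^{-32}$ | $6.9\times10^{-33}$ |

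The collider projections treat the vertex as pointlike at energies of several TeV, so they should be compared with the last two columns. There, even the laboratory input alone gives bounds below every projection listed in Sec. II. We have not included subleading logarithms or higher loops, such as those with top quarks. We expect them to change the entries by a factor of a few.

If the same heavy loops generate both the coupling and the mass, dimensional analysis suggests the much smaller value $C_\gamma\sim m_\nu/M^4$ [10]. That estimate concerns the threshold contribution at $M$, which depends on the model. Equations (10) and (11) use only the part that is calculable from Eq. (3).

We now turn to the cosmological bound, which does not involve $\Delta$. We assume that the universe was dominated by a thermal SM plasma from some temperature $T_*$ downwards, with no later entropy release. We work at leading order in the SM couplings. We also neglect the back-reaction of $\nu_R$, which carries at most 5% of the energy density while it is being produced. The Hubble rate then satisfies

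$$
{\cal H}\le1.66\sqrt{106.75}\;T^2/M_{Pl}=17.15\,T^2/M_{Pl},\qquad M_{Pl}=1.22\times10^{19}\ {\rm GeV}.
$$

Since the interaction is linear in $\nu_R$, its flavor density matrix at fixed comoving momentum obeys [20]

$$
\frac{d\varrho}{dt}=-i[\Omega,\varrho]-\frac12\left\{\Gamma,\ \varrho-f(p/T)\right\},\qquad f(x)=\frac1{e^x+1}.\tag{12}
$$

Here $\Omega$ is Hermitian, and $\Gamma$ is the sum of the absorption and production rates of all channels. Each of these rates is a positive semidefinite matrix. We thus obtain a lower bound on $\Gamma$ by keeping only the absorption channel (7) or (8) and dropping the Bose enhancement of its final state.

Let $\lambda$ be the smallest eigenvalue of $Q_\gamma$. Both channels satisfy ${\cal W}\ge w_n\hat s^n$, with

$$
w_3=\frac{\lambda}{32\pi},\qquad w_4=\frac{\lambda}{1536\pi^3v^2R}.
$$

For a partner of momentum $q$, the angular average of $\hat s^n$ is $(4pq)^n/(n+1)$. Therefore

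$$
\Gamma\ge\frac1{2p}\int\frac{d^3q}{(2\pi)^32q}\,f(q/T)\,w_n\hat s^n=\gamma_n\,p^{n-1}T^{n+2},\qquad
\gamma_n=\frac{4^nn!\,\eta(n+2)}{8\pi^2}\,w_n,\tag{13}
$$

where $\eta$ is the Dirichlet eta function. Numerically $\gamma_3=0.0470\,\lambda$ and $\gamma_4=2.21\times10^{-3}\lambda/v^2$.

Let $a$ be the scale factor, and label each mode by $x=pa/(T_*a_*)$. Entropy conservation implies $T\ge T_*a_*/a$. Integrating Eq. (13) with $dt=d\ln a/{\cal H}$, we find that the optical depth is at least $\kappa_nx^{n-1}$, where

$$
\kappa_n=\frac{\gamma_nM_{Pl}T_*^{2n-1}}{17.15\,(2n-1)}.\tag{14}
$$

We use $n=3$ for $1\ {\rm GeV}\lesssim T_*\le50$ GeV, where the Higgs field is close to its vacuum value. We use $n=4$ for $T_*\ge300$ GeV. In the latter case, ending the integral at the electroweak crossover near 160 GeV [21] lowers $\kappa_4$ by at most 1.3%.

The matrix $\varrho-f(x)$ obeys the homogeneous part of Eq. (12) with the source $\Gamma\,[f(p/T)-f(x)]$. This source is positive semidefinite, because $p/T\le x$. Let $U$ solve $\dot U=-(i\Omega+\Gamma/2)U$ with $U=1$ at $T_*$. For any initial abundance we then have, at late times,

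$$
\varrho-f(x)\ \ge\ -f(x)\,UU^\dagger\ \ge\ -f(x)\,e^{-\kappa_nx^{n-1}}.\tag{15}
$$

The same holds for the antiparticles. The entropy degrees of freedom fall from at most 106.75 at $T_*$ to 10.75 at the decoupling of $\nu_L$. Hence

$$
\Delta N_{\rm eff}\ge3\left(\frac{10.75}{106.75}\right)^{4/3}\left[1-\frac{120}{7\pi^4}\int_0^\infty dx\,x^3f(x)\,e^{-\kappa_nx^{n-1}}\right]
\ge0.1405\left[1-\frac{h_n}{5.682\,(n-1)\kappa_n}\right],\tag{16}
$$

where $h_n=\max_xx^{5-n}f(x)$, so that $h_3<0.483$ and $h_4<0.279$.

The combination of primordial abundances, the cosmic microwave background and baryon acoustic oscillations gives $\Delta N_{\rm eff}<0.107$ at 95% C.L. [8]. By Eq. (16) this requires $\kappa_3<0.18$ and $\kappa_4<0.069$.

We define the flavor factor $\zeta=3\lambda/{\rm tr}\,Q_\gamma$, which equals 1 for flavor-universal couplings. Since $\alpha_1^2+\alpha_2^2=(6\lambda/\zeta)\,{\rm GeV}^6$, we obtain

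$$
\alpha_1^2+\alpha_2^2\lesssim\frac{5.2\times10^{-25}}{\zeta}\left(\frac{50\ {\rm GeV}}{T_*}\right)^5\qquad(1\ {\rm GeV}\lesssim T_*\le50\ {\rm GeV}),\tag{17}
$$

$$
\alpha_1^2+\alpha_2^2\lesssim\frac{1.5\times10^{-29}}{\zeta}\left(\frac{500\ {\rm GeV}}{T_*}\right)^7\qquad(T_*\ge300\ {\rm GeV}).\tag{18}
$$

Any $T_*$ below the reheating temperature may be used, as long as the effective theory applies. The typical collision energy is $\sqrt{\hat s}\approx8T_*$, so $T_*=500$ GeV is compatible with $M=10$ TeV.

Equation (17) follows from the lagrangian (1) alone, without the completion (3). For $\zeta=1$ it surpasses the $\gamma p$ sensitivity of the LHC already at $T_*=3$ GeV. Equation (18) at 500 GeV surpasses the CLIC projection whenever $\zeta\gtrsim10^{-4}$.

If one combination of right-handed neutrinos does not couple at all, then $\zeta=0$ and these two bounds are lost. Two species that decouple early contribute only 0.094 to $\Delta N_{\rm eff}$, which is still allowed. Table I continues to apply in that case.

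## IV. CONCLUSIONS

The $\nu\bar\nu\gamma\gamma$ couplings of Dirac neutrinos flip chirality, and this exposes them to measurements that have already been made. We have shown that each of the six dimension-8 operators behind them generates a neutrino mass, three at one loop and three at two loops. For $M=10$ TeV and no cancellations, the Planck mass limit gives $\alpha_1^2\lesssim2\times10^{-28}$ and $\alpha_2^2\lesssim7\times10^{-33}$. These values are below the best sensitivity of Ref. [2] by factors of about $6\times10^9$ and $10^{14}$, and below the CLIC projection by factors of about $2\times10^3$ and $4\times10^7$. Independently, $N_{\rm eff}$ gives $\alpha_1^2+\alpha_2^2\lesssim1.5\times10^{-29}$ for universal couplings if the radiation era began above 500 GeV.

Our bounds are indirect, and collider searches do not need their assumptions. They do, however, fix what a collider signal would imply. A signal of the operators (3) at the $\gamma p$ sensitivity of the LHC would require the neutrino mass to cancel to about one part in $10^5$ for $\alpha_1^2$, or one part in $10^7$ for $\alpha_2^2$. It would also require either a strongly hierarchical flavor structure or a departure from the standard radiation era at temperatures of a few GeV or below.

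## APPENDIX: ANALYTICAL EXPRESSION FOR THE TWO-LOOP MASS

We use the real mass eigenstates $V^a=(W^1,W^2,Z,A)$ and write $B=\beta_aV^a$, $W^I=\omega^I_aV^a$. The gauge interaction is $\bar\ell\gamma^\mu t_a\ell\,V^a_\mu$, with

$$
t_{1,2}=\frac g2\tau^{1,2},\qquad t_Z=\frac gc\left(\frac{\tau^3}2-s^2Q_{\rm em}\right),\qquad t_A=gs\,Q_{\rm em}.
$$

The dual terms of Eq. (3) contain $\frac14\bar\ell K_{ab}\nu_R\,V^a_{\mu\nu}\tilde V^{b\mu\nu}$, where

$$
K_{ab}=\left[\tilde C_B\beta_a\beta_b+\tilde C_W\omega^I_a\omega^I_b+\tfrac12\tilde C_{WB}\left(\omega^I_a\beta_b+\omega^I_b\beta_a\right)\tau^I\right]\chi.\tag{A1}
$$

For outgoing bosons $(a,k,\nu)$ and $(b,l,\sigma)$ the vertex is $-iK_{ab}\epsilon^{\mu\nu\rho\sigma}k_\mu l_\rho P_R$. The lepton absorbs first $b$ and then $a$. The opposite order is included in the sum over $a$ and $b$. Thus

$$
-i\,\delta m\,P_R=i\sum_{a,b}\chi^\dagger t_at_bK_{ab}\int\!\frac{d^dk\,d^dl}{(2\pi)^{2d}}\,
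\frac{\epsilon^{\mu\nu\rho\sigma}k_\mu l_\rho\,\gamma_\nu\not k\,\gamma_\sigma(\not k+\not l)\,P_R}{k^2(k+l)^2(k^2-m_a^2)(l^2-m_b^2)}.\tag{A2}
$$

We need only the highest pole, so the Dirac algebra can be done in four dimensions. With $\epsilon^{0123}=-1$ one has $\epsilon^{\mu\nu\rho\sigma}k_\mu l_\rho\gamma_\nu\gamma_\sigma=-i\gamma_5[\not k,\not l]$. Under the contraction with $\epsilon^{\mu\nu\rho\sigma}k_\mu$, the matrices $\not k$ and $\gamma_\sigma$ anticommute. The numerator therefore becomes

$$
i\gamma_5[\not k,\not l]\left(k^2+k\cdot l+\tfrac12[\not k,\not l]\right)P_R\ \to\ -2i\left[k^2l^2-(k\cdot l)^2\right]P_R.
$$

The term linear in the commutator integrates to zero by Lorentz invariance. After a Wick rotation,

$$
\delta m=-2i\sum_{a,b}\chi^\dagger t_at_bK_{ab}\,I(m_a^2,m_b^2),\qquad
I(u,w)=\int_{k,l}\frac{xy-(k\cdot l)^2}{x\,z\,(x+u)(y+w)},\tag{A3}
$$

where $x=k^2$, $y=l^2$ and $z=(k+l)^2$ are Euclidean.

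The numerator of $I$ equals $-\frac14[(x-y)^2-2z(x+y)+z^2]$. We split $1/[x(x+u)]$ into partial fractions and drop scaleless integrals and terms odd in $l$. This gives

$$
I(u,w)=\frac{J(u,w)-J(0,w)}{4u},\qquad J(u,w)=(u-w)^2S(u,w)+(u+w)\,{\cal T}(u)\,{\cal T}(w).\tag{A4}
$$

In $d=4-2\varepsilon$ dimensions the two standard vacuum integrals are [22]

$$
{\cal T}(u)=\int_k\frac1{x+u}=-\frac{u}{16\pi^2\varepsilon}+O(1),\qquad
S(u,w)=\int_{k,l}\frac1{z(x+u)(y+w)}=-\frac{u+w}{2(16\pi^2)^2\varepsilon^2}+O(\varepsilon^{-1}).
$$

The double pole of $I$ is therefore $D/\varepsilon^2$, with

$$
D=\frac{P(u,w)}{8(16\pi^2)^2},\qquad P(u,w)=3uw+3w^2-u^2.\tag{A5}
$$

The two-loop graph scales as $e^{2\varepsilon L}$ and the one-loop counterterm graphs as $e^{\varepsilon L}$. Cancellation of the nonlocal pole $L/\varepsilon$ fixes the leading part of their sum to be $D(e^{2\varepsilon L}-2e^{\varepsilon L})/\varepsilon^2$. The leading renormalized term is thus $I=DL^2$.

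Equation (A5) can be checked directly in four dimensions. If $\theta$ is the angle between $k$ and $l$, the angular average of $\sin^2\theta/z$ is $(3-x_</x_>)/(4x_>)$, where $x_<$ and $x_>$ are the smaller and the larger of $x$ and $y$. Hence

$$
(16\pi^2)^2I=\int_{y>x}\!dx\,dy\,\frac{x(3y-x)}{4(x+u)(y+w)}+\int_{x>y}\!dx\,dy\,\frac{y^2(3-y/x)}{4(x+u)(y+w)}.
$$

At large momenta, the coefficient of $1/(xy)$ is $(3uw-u^2)/4$ in the first integrand and $3w^2/4$ in the second. Each ordered region contributes $L^2/2$, which reproduces $I=DL^2$.

It remains to sum over the bosons. Terms with $a=A$ vanish because the external neutrino is neutral. In units of $g^2m_Z^4/4c^2$, and with $W^1$ and $W^2$ summed, the nonzero values of $\chi^\dagger t_at_bK_{ab}\,P(m_a^2,m_b^2)$ are

$$
\begin{aligned}
(a,b)=(Z,Z):&\quad 5\left(s^2\tilde C_B+c^2\tilde C_W-sc\,\tilde C_{WB}\right),\\
(W,W):&\quad 10c^6\,\tilde C_W,\\
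(W,Z):&\quad sc\,(2c^2-1)(3+3c^2-c^4)\,\tilde C_{WB},\\
(W,A):&\quad 2sc^7\,\tilde C_{WB},\\
(Z,W):&\quad -sc\,(3c^4+3c^2-1)\,\tilde C_{WB}.
\end{aligned}\tag{A6}
$$

The $\tilde C_{WB}$ terms add up to $-sc\,(7-4c^4)\tilde C_{WB}$. Inserting the sum in Eq. (A3) and using $g^2/c^2=4m_Z^2/v^2$ gives Eq. (6).
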